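\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Truthful Online Weighted Bipartite Matching with Multiplicities,\\ and a Barrier Beyond Unit Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online weighted bipartite matching, bidders who want one item each arrive in random order and must be served on arrival. Reiffenh\"auser gave a truthful mechanism that collects a $1/e$ fraction of the optimal welfare, which is best possible with one copy of every item. We show that with $B$ copies of every item, a truthful polynomial-time mechanism collects the fraction $\alpha(B)$ attained by the best rank-based algorithm for the $B$-choice secretary problem. Here $\alpha(1)=1/e$, $\alpha(2)\approx0.4886$ and $\alpha(B)\ge 1-2/\sqrt B$. A loss of order $1/\sqrt B$ is unavoidable even without incentives. Earlier truthful guarantees exceed $1/e$ only if $B$ is at least logarithmic in the number of items.

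We then ask whether the bidders, too, may be allowed several items. Without incentives, $1/e$ remains achievable for all submodular valuations. With incentives it does not. For an absolute constant $\delta>0$, no truthful-in-expectation mechanism guarantees $1/e-\delta$, even if there are only two items and every bidder is additive or unit-demand.
\end{abstract}

\section{Introduction}
A seller holds a known stock of items and meets a known number of bidders in uniformly random order. Each bidder has a private value for every item and wants at most one of them. The seller has to settle the bidder's item and payment before the next bidder appears. She aims to maximize the social welfare, and she has to make truthful reporting a dominant strategy.

With a single copy of a single item this is the secretary problem, so no algorithm can guarantee more than a $1/e$ fraction of the optimum. Reiffenh\"auser~\cite{Rei19} proved that a truthful mechanism attains this fraction for any number of items. Among the directions she proposed for further work are two that relax the one-to-one structure: items that can be sold $B$ times, and bidders who can receive several items.

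Both are well understood if incentives are ignored. With $B$ copies the achievable fraction is $1-\Theta(1/\sqrt B)$~\cite{Kle05,KRTV14}, and for submodular bidders it is $1/e$~\cite{KRTV13}. The algorithms compute a tentative assignment for the arriving bidder and cancel whatever is sold out. A strategic bidder would ask for his second choice instead. A mechanism therefore has to control the demand that moves from sold-out items to the others. The known remedy is to take $B$ so large that \emph{no} item is likely to sell out early~\cite{KRTV14}, which requires $B=\Omega(\log m)$ for $m$ items.

We show that the two extensions behave differently. For unit-demand bidders the second choices can be controlled exactly, for every $B$. If additive bidders are present as well, second choices make the ratio $e$ unattainable.

\section{Related Work}
The secretary problem has optimal success probability tending to $1/e$~\cite{Dyn63}. For $B$ identical goods, Kleinberg~\cite{Kle05} obtained a $1-O(1/\sqrt B)$ fraction truthfully and showed that every algorithm loses $\Omega(1/\sqrt B)$. Buchbinder, Jain and Singh~\cite{BJS14} described the optimal rank-based algorithms for multiple choices by a linear program, and Chan, Chen and Jiang~\cite{CCJ15} determined their thresholds. The latter also showed that for $B=2$, using the numerical values is strictly better than using only ranks.

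For weighted bipartite matching in random order, Korula and P\'al~\cite{KP09} gave a constant ratio and Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV13} the optimal ratio $e$, also for submodular bidders. With $B$ copies per item, Chan et al.~\cite{CCJ15} transferred the optimal rank-based guarantee $\alpha(B)$ from one item to many. The packing algorithm of Kesselheim et al.~\cite{KRTV14} achieves $1-O(1/\sqrt B)$ in this setting. Recently, the matroid secretary conjecture was proved~\cite{Sin26}, then with ratio $e$~\cite{Hua26}, and the ratio $e$ was obtained for XOS bidders over linear matroids~\cite{BDLSV26}. None of these works provides a truthful mechanism for matching.

On the strategic side, Reiffenh\"auser~\cite{Rei19} improved the logarithmic ratio of Krysta and V\"ocking~\cite{KV12} to $e$. Her theorem applies to multiplicities by treating copies as distinct items, but its guarantee stays at $1/e$. The truthful variant of the packing algorithm~\cite{KRTV14} achieves $1-O(\sqrt{(\log m)/B})$, and a fraction of order $m^{-1/(B-1)}$ for small $B$. To our knowledge, nothing better than $1/e$ was known for any fixed $B$ and unbounded $m$. For XOS bidders, Rubinstein and Singla~\cite{RS26} gave an $O(\log\log m)$-competitive truthful mechanism. Feldman, Mauras, Mohan and Reiffenh\"auser~\cite{FMMR25} studied truthful matching with interdependent values.

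\section{Notation and Preliminaries}

\paragraph{Problem Definition}
There are a set $I$ of $n$ bidders, a set $J$ of $m$ items with multiplicities $B_j\ge1$, and weights $w(i,j)\ge0$. Missing edges have weight zero. For a vector $c$ of nonnegative integers, a \emph{$c$-matching} gives each bidder at most one item and each item $j$ to at most $c_j$ bidders. We write $\OPT(I',c)$ for the largest weight of a $c$-matching on the bidders $I'$. A matching $M$ is \emph{feasible} if it is a $(B_j)_{j\in J}$-matching. Its weight is $w(M)$, and $w_j(M)$ is the weight of its edges at $j$.

The items, multiplicities and $n$ are known in advance. The bidders arrive in uniformly random order, and each assignment is immediate and final. A mechanism has \emph{guarantee} $\alpha$, or is $(1/\alpha)$-competitive, if its expected welfare is at least $\alpha$ times the optimum on every instance.

\paragraph{Strategic Setting}
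A bidder's utility is his value minus his payment. A mechanism is \emph{universally truthful} if the true report maximizes his utility for every arrival order, all reports of the others and every outcome of the mechanism's coins. It is \emph{truthful in expectation} if this holds on average over the coins. When bundles can be assigned, a \emph{unit-demand} bidder values a bundle at its best item, and an \emph{additive} bidder at the sum over its items.

\paragraph{A Single Item}
In the rank-based $B$-choice secretary problem, $N\ge B$ totally ordered candidates arrive in random order. A rule sees the rank $R_t$ of the $t$-th candidate among the first $t$, with $1$ being best, and may accept up to $B$ candidates. Its payoff is the expected number of the $B$ best candidates that it accepts. Let $B\alpha_N(B)$ be the optimal payoff. A rule for $N+1$ candidates yields one for $N$ by inserting a worst candidate at a random position. Hence $\alpha_N(B)$ is nonincreasing in $N$, and we put
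\[\alpha(B)=\lim_{N\to\infty}\alpha_N(B).\]
It is known that $\alpha(1)=1/e$ and $\alpha(2)\approx0.4886$~\cite{CCJ15}.

A \emph{cutoff rule} is an integer function $\kappa$ with $0\le\kappa(t,r)\le\min\{t,B\}$ and $\kappa(t,0)=0$. With $r$ acceptances left, it accepts candidate $t$ if and only if $R_t\le\kappa(t,r)$. The $R_t$ are independent and uniform on $\{1,\dots,t\}$. So the number $\hat r^{\,t}$ of acceptances left after step $t$ is a Markov chain, which drops from $r$ to $r-1$ in step $t$ with probability $\kappa(t,r)/t$.

Let $X_t$ count the $B$ best candidates among the first $t$. It is independent of $R_1,\dots,R_t$, and candidate $t$ is among the $B$ best exactly if $R_t\le X_t$. The payoff of $\kappa$ is therefore
\begin{equation}\label{eq:payoff}
\sum_{t=1}^N\frac1t\,\E\left[\min\{\kappa(t,\hat r^{\,t-1}),X_t\}\right],\qquad\text{with $\hat r^{\,t-1}$ and $X_t$ independent.}
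\end{equation}

\section{Our Results}
Our main theorem gives every item the guarantee of the best rank-based rule for its own multiplicity.

\begin{theorem}\label{thm:main}
There is a universally truthful mechanism for online weighted bipartite matching with multiplicities and random arrival order whose output $M$ satisfies
\[\E[w(M)]\ \ge\ \sum_{j\in J}\alpha(B_j)\,w_j(M^*)\]
for every feasible matching $M^*$. It runs in time polynomial in the input size and $\sum_jB_j$. Moreover, $\alpha(B)\ge\max\{1/e,\ 1-2/\sqrt B\}$ for all $B\ge1$.
\end{theorem}

The bound holds for all $n$ and $m$ and has no lower-order term. For $B_j=1$ it contains the main theorem of~\cite{Rei19}. If all multiplicities equal $B$, the guarantee $\alpha(B)$ matches the non-truthful algorithm of~\cite{CCJ15}. By definition, it is optimal among algorithms that use only ranks when there is a single item. By~\cite{Kle05}, its loss $O(1/\sqrt B)$ is optimal up to a constant factor among all algorithms.

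One would like to remove the assumption of unit demand as well. The natural target is a truthful $e$-competitive mechanism for submodular bidders, or at least for gross substitutes. There is no such mechanism.

\begin{theorem}\label{thm:lower}
There are $\delta>0$ and $n_0$ such that the following holds for all $n\ge n_0$. With two items, one copy of each, and $n$ bidders in random order, each additive or unit-demand, no truthful-in-expectation mechanism has guarantee $1/e-\delta$.
\end{theorem}

No computational assumption is involved. Dropping any one ingredient restores the guarantee $1/e$. Without truthfulness it is achieved by~\cite{KRTV13}. With only unit-demand bidders it is achieved by~\cite{Rei19}. With only additive bidders, or only one item, one runs the classical threshold rule for each item separately.

\section{The Mechanism}
We start from the mechanism of~\cite{Rei19}, which applies VCG to the bidders seen so far and the unsold items. We change the supply that enters this computation. Item $j$ is represented by as many slots as the current \emph{cutoff} of an optimal $B_j$-choice rule $\kappa_j$. This number may be smaller or larger than the remaining stock $r_j$. A supply that grows linearly with time appears in~\cite{KRTV14} and is suggested in the outlook of~\cite{Rei19}. The use of optimal single-item rules for matching is due to~\cite{CCJ15}.

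Algorithm~\ref{alg} runs on $N\ge n$ bidders, where the additional ones are dummies with all weights zero. Section~\ref{sec:assumptions} chooses $N$ and the rules $\kappa_j$ so that
\begin{equation}\label{eq:room}
\sum_{j\in J}\kappa_j(t,r_j)<t\qquad\text{for all steps $t$ and all stocks $r$.}
\end{equation}
There are thus enough bidders to fill all slots. As weights are nonnegative, some maximum-weight $c$-matching on the arrived set $I_t$ gives each item $j$ to \emph{exactly} $c_j$ bidders. We let $M_{OPT}(I_t,c)$ be such a matching, chosen without regard to the arrival order.

\begin{algorithm}[h]
\caption{}\label{alg}
Start with $I_0=\emptyset$ and stock $r_j=B_j$ for all $j$. In step $t=1,\dots,N$:
\begin{enumerate}
\item Put $c_j=\kappa_j(t,r_j)$ for all $j$.
\item Offer every item with $c_j\ge1$ at the price $p_j=\OPT(I_{t-1},c)-\OPT(I_{t-1},c-\mathbf e_j)$, where $\mathbf e_j$ is the $j$-th unit vector.
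\item Read the report of the arriving bidder $i_t$ and put $I_t=I_{t-1}\cup\{i_t\}$.
\item If $M_{OPT}(I_t,c)$ contains an edge $(i_t,j)$, sell a copy of $j$ to $i_t$ at price $p_j$ and decrease $r_j$ by one. A copy sold to a dummy is discarded.
\end{enumerate}
\end{algorithm}

\paragraph{Feasibility and Truthfulness}
At most one copy is sold per step and $\kappa_j(t,0)=0$, so the output is feasible. The offered items and their prices do not depend on the report of $i_t$. The best $c$-matching on $I_t$ that gives him $j$ has weight $\OPT(I_{t-1},c)+w(i_t,j)-p_j$. The best one that gives him nothing has weight $\OPT(I_{t-1},c)$. Every maximum-weight $c$-matching therefore selects an option of maximum utility according to his report, including the option of not buying. This proves universal truthfulness.

\section{The Mechanism's Independency Property}
\subsection{Assumptions and Definitions}\label{sec:assumptions}
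To obtain \eqref{eq:room} without any loss, we use that optimal rules begin with a sampling phase.

\begin{lemma}\label{lem:cutoff}
For all $N\ge B$ one can compute, in time polynomial in $N$, a cutoff rule with payoff $B\alpha_N(B)$ such that $\kappa(t,r)=0$ whenever $t\le N/(32B^3)$.
\end{lemma}
\begin{proof}
Given the ranks observed so far, accepting candidate $t$ gains $g(t,R_t)$ in expectation, where $g(t,\ell)=\Pro{X_t\ge\ell}$. This is nonincreasing in $\ell$, vanishes for $\ell>B$, and is at most $\E[X_t]=Bt/N$. Let $V(t,r)$ be the optimal payoff from the steps after $t$ with $r$ acceptances left. Backward induction computes $V$ and shows that for $r\ge1$ it is optimal to accept exactly if
\[g(t,R_t)>V(t,r)-V(t,r-1).\]
The right side is nonnegative, so this is a cutoff rule. It remains to show that the right side is at least $1/(32B^2)$ for $1\le r\le B$ and $t\le s:=\lfloor N/(2B)\rfloor$.

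Call a candidate eligible if it arrives after step $s$ with relative rank at most $B$. The expected number of eligible candidates is at most $NB/(s+1)\le2B^2$, so with probability at least $3/4$ there are at most $8B^2$. With probability at least $1-Bs/N\ge1/2$, all $B$ best candidates arrive after step $s$ and hence are eligible. An optimal rule with $r-1<B$ acceptances rejects at least one of them. Run that rule, draw $\ell$ uniformly from $\{1,\dots,8B^2\}$, and spend an extra acceptance on the $\ell$-th eligible candidate if the rule rejects it. This gains at least $\frac14\cdot\frac1{8B^2}$.
\end{proof}

We can now complete the description of the mechanism.
\begin{itemize}
\item Let $k=\sum_jB_j$ and $N=\max\{n,\,32k\max_jB_j^3\}$, and let $\kappa_j$ be the rule of Lemma~\ref{lem:cutoff} for $N$ and $B_j$. The sum in \eqref{eq:room} is zero for $t\le k$ and at most $k$ afterwards, as required.
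\item As in~\cite{Rei19}, the $N-n$ dummies are placed at uniformly random positions. All $N$ bidders then arrive in uniformly random order.
\item The positions receive the labels $1,\dots,N$ in an independent random order, and each bidder inherits the label of his position. To compute $M_{OPT}(I_t,c)$, we sort $I_t$ by label and run a fixed deterministic assignment algorithm. The labelling of the bidders is independent of their arrival order, so we condition on it from now on.
\end{itemize}
Each of the $N$ steps solves $O(m)$ assignment problems, which gives the running time in Theorem~\ref{thm:main}.

\begin{Definition}
Let $r^t$ be the stock vector after step $t$. The \emph{reference chain} is the Markov chain that starts at $(B_j)_{j\in J}$ and, in step $t$, moves from $r$ to $r-\mathbf e_j$ with probability $\kappa_j(t,r_j)/t$ for each $j$, and otherwise stays. Its distribution after step $t$ is $\nu_t$.
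\end{Definition}
The reference chain is well defined by \eqref{eq:room} and does not depend on the weights.

\subsection{The Independency Lemma}
The next lemma extends the Independency Lemma of~\cite{Rei19}. In that paper, all available sets of the same size are equally likely. Here the items are not symmetric, and the reference chain replaces the uniform distribution.

\begin{lemma}\label{lem:indep}
For every $t$ and every set $S$ of $t$ bidders, the distribution of $r^t$ given $I_t=S$ is $\nu_t$. Moreover, for $t\ge1$ the stock $r^{t-1}$ is independent of the pair $(I_t,i_t)$.
\end{lemma}
\begin{proof}
The case $t=0$ is trivial. Let $t\ge1$ and condition on $I_t=S$ and $i_t=i$. The earlier arrivals form a uniformly random order of $S\setminus\{i\}$, so by induction $r^{t-1}$ has distribution $\nu_{t-1}$. This holds for all $S$ and $i$, which proves the second statement.

Now condition on $I_t=S$ and $r^{t-1}=r$. By the second statement, $i_t$ is uniform on $S$. The matching computed in step $t$ is determined by $S$ and $r$, and it gives item $j$ to exactly $\kappa_j(t,r_j)$ of the $t$ bidders. These sets of bidders are disjoint for different items. Hence the stock makes one step of the reference chain.
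\end{proof}

\section{Implications and Proof Outline}
By Lemma~\ref{lem:indep}, the weights have no influence on how fast an item sells. In particular, bidders who turn to their second choice do not deplete it any faster. We first note that each stock evolves as in the single-item problem. We then bound the weight gained in one step and recognize the resulting sum as \eqref{eq:payoff}. Finally we estimate $\alpha(B)$.

\section{Proof of the Main Theorem}
\subsection{Availability}
In step $t$ of the reference chain, coordinate $j$ drops with probability $\kappa_j(t,r_j)/t$, whatever the other coordinates are. Hence $r_j^t$ has the distribution of $\hat r^{\,t}$ under the rule $\kappa_j$. We write $c_j^t=\kappa_j(t,r_j^{t-1})$. By Lemma~\ref{lem:indep}, the vector $c^t$ is independent of $(I_t,i_t)$.

\subsection{Weight of Chosen Edges}
Fix a feasible matching $M^*$. Since $N\ge k$, we may add edges until every item $j$ has exactly $B_j$ partners. This decreases no $w_j(M^*)$. Let $X_j^t$ be the number of partners of $j$ in $I_t$.

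\begin{lemma}\label{lem:step}
The expected weight gained in step $t$ is at least
\[\sum_{j\in J}\frac{w_j(M^*)}{B_j}\cdot\frac1t\,\E\left[\min\{c_j^t,X_j^t\}\right].\]
\end{lemma}
\begin{proof}
Given $I_t$ and $c^t$, the bidder $i_t$ is uniform on $I_t$. So the expected gain is $\E[\OPT(I_t,c^t)]/t$. For each $j$, keep a uniformly random set of $\min\{c_j^t,X_j^t\}$ of its arrived partners. This is a $c^t$-matching on $I_t$. Given $c^t$, the set $I_t$ is uniformly random, so all $B_j$ partners of $j$ are kept with the same probability. That probability is $\E[\min\{c_j^t,X_j^t\}]/B_j$.
\end{proof}

\subsection{Proof of Competitive Ratio}
The variables $c_j^t$ and $X_j^t$ are independent and have the distributions that appear in \eqref{eq:payoff} for $\kappa_j$. Summing Lemma~\ref{lem:step} over $t$ therefore gives
\[\E[w(M)]\ \ge\ \sum_j\alpha_N(B_j)\,w_j(M^*)\ \ge\ \sum_j\alpha(B_j)\,w_j(M^*).\]
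Dummies contribute no weight, so all of this welfare goes to real bidders. The following estimate completes the proof of Theorem~\ref{thm:main}. Bounds of this kind are known~\cite{Kle05,KRTV14}, and the first rule below is the single-item case of the algorithm in~\cite{KRTV14}.

\begin{lemma}
For all $B\ge1$ we have $\alpha(B)\ge\max\{1/e,\ 1-2/\sqrt B\}$.
\end{lemma}
\begin{proof}
Let $\mu_t=Bt/N$. Round $\mu_t$ at random to an adjacent integer $C_t$ with mean $\mu_t$, independently for all $t$. Mark candidate $t$ if $R_t\le C_t$, and accept the first $B$ marked candidates. Both $C_t$ and the hypergeometric variable $X_t$ have mean $\mu_t$ and variance at most $\mu_t$. Thus
\[\E[\min\{C_t,X_t\}]=\mu_t-\tfrac12\E|C_t-X_t|\ge\mu_t-\sqrt{\mu_t/2}.\]
Dividing by $t$ and summing, the expected number of marked candidates among the $B$ best is at least $B-\sqrt{2B}$. The total number $Y$ of marked candidates is binomial with mean $B$. So the expected number that are marked but rejected is $\frac12\E|Y-B|\le\frac12\sqrt B$. The payoff is at least $B-2\sqrt B$.

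For the other bound, let $N$ be large and $s=\lfloor N/e\rfloor$. Take $\kappa(t,r)=0$ for $t\le s$ and $\kappa(t,r)=r$ afterwards. Then $\E[\hat r^{\,t-1}]=Bs/(t-1)$ for $t>s$. As $\min\{r,X_t\}\ge rX_t/B$, the payoff \eqref{eq:payoff} is at least $B\frac sN\sum_{t=s+1}^N\frac1{t-1}$, which tends to $B/e$.
\end{proof}

\section{Proof of the Impossibility Theorem}
Call the items $x$ and $y$, and put $\tau=1/e$. We will show that a mechanism with guarantee close to $\tau$ must treat a long sequence of ever larger bidders as the classical secretary rule does. If these bidders are additive, it sells $x$ and $y$ at the same moment. A large unit-demand bidder who prefers $x$ then gains nothing from his second choice. The mechanism has no welfare to spare and must keep offering $y$ cheaply in his presence. With two such bidders, the later one can take $y$ in either order of arrival. As a result, $y$ is sold too early to protect it for still larger bidders.

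\subsection{Assumptions and Definitions}
Let $\rho\in(0,1/20]$ be a constant to be fixed later. Suppose that a truthful-in-expectation mechanism for some $n\ge32/\rho^6$ has guarantee $\tau-\rho^2/8$. We derive a contradiction, which proves Theorem~\ref{thm:lower} with $\delta=\rho^2/8$.

\paragraph{Arrival Times}
An \emph{instance} $G$ is now a finite collection of bidders with independent arrival times, uniform on $[\rho,1]$. To run the mechanism on $G$, cut $[\rho,1]$ into $n$ equal intervals. At position $t$, present the first bidder of the $t$-th interval, or the zero valuation if there is none. Further bidders in the same interval receive nothing. If the mechanism uses bidders' names, assign them to the positions at random as part of its coins.

If no two bidders share an interval, their positions are uniformly random. For at most $2/\rho^2$ bidders, this fails with probability at most $(2/\rho^2)^2/n\le\rho^2/8$. On such instances we therefore have guarantee $\tau-\rho^2/4$.

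We write $G+z$ for $G$ with one more bidder $z$, and we use the same coins and arrival times in both runs. The two runs agree until $z$ arrives. We identify bidders with their valuations and put $|z|=z(\{x,y\})$ and $|G|=\sum_{z\in G}|z|$. If $z$ has value $Z$ for item $j$ and none for the other item, the guarantee implies
\begin{equation}\label{eq:dominant}
\Pro{z\text{ gets }j\text{ in }G+z}\ \ge\ \tau-\rho^2/4-|G|/Z.
\end{equation}
Except inside the proof of Lemma~\ref{lem:budget}, all instances have at most $1/\rho$ bidders. We ignore events of probability zero, such as equal arrival times.

\paragraph{Classical Times}
Let $T_j(G)$ be the time at which item $j$ goes to a bidder of $G$, with $T_j(G)=1$ if this never happens. Suppose a new highest bidder arrives at time $u$. The classical rule would change a sale time $T$ into
\[F_u(T)=\begin{cases}T&\text{if }T<u,\\ u&\text{if }\tau<u<T,\\ 1&\text{if }u<\min\{\tau,T\}.\end{cases}\]
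If $u$ is independent of $(T,\tilde T)$, it falls between them with probability $\E|T-\tilde T|/(1-\rho)$. Hence
\begin{equation}\label{eq:lip}
\E|F_u(T)-F_u(\tilde T)|\le3\,\E|T-\tilde T|.
\end{equation}

\begin{Definition}
A \emph{classical time} for $G$ is a random variable $\sigma\in[\tau,1]$ with $\Pro{\sigma>s}=(\tau-\rho)/(s-\rho)$ for $\tau\le s<1$. It must be a function of the arrival times in $G$ and of an auxiliary variable that is independent of all arrival times and coins. Item $j$ \emph{follows $\sigma$ in $G$ up to $\eta$} if $\E|T_j(G)-\sigma|\le\eta$.
\end{Definition}

If $\sigma$ is classical for $G$ and $z$ arrives at $u$, then $F_u(\sigma)$ is classical for $G+z$. Indeed,
\[\Pro{F_u(\sigma)>s}=\Pro{u<\tau}+\Pro{u>s}\Pro{\sigma>s}=\frac{\tau-\rho}{s-\rho}.\]
With $p=(\tau-\rho)/(1-\rho)$, integration also gives
\begin{equation}\label{eq:window}
\Pro{\tau<u<\sigma}=p\ln(1/p)\in[\tau-\rho,\tau].
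\end{equation}

\paragraph{Truthfulness}
Compare $G+v$ and $G+z$, where $v$ and $z$ have the same arrival time and receive the bundles $S_v$ and $S_z$. Condition on all arrival times and add the two incentive constraints between $v$ and $z$. The payments cancel, leaving the usual weak monotonicity condition $\E[v(S_v)-v(S_z)]\ge\E[z(S_v)-z(S_z)]$ (see~\cite{BCLMNS06}). So for every event $A$ determined by the arrival times and the auxiliary variable,
\begin{equation}\label{eq:ic}
\E[v(S_v)\ind_A]\ \ge\ \E[v(S_z)\ind_A]-|z|.
\end{equation}
This is the only consequence of truthfulness that we use.

\subsection{The Cost of a Sale}
Selling an item early harms larger bidders who may still come. We measure this by
\[\varphi(t)=\begin{cases}\tau/t&\text{if }t\le\tau,\\ \ln(1/t)&\text{if }t\ge\tau,\end{cases}\qquad\qquad\Delta_j(G)=\tau-\E[\varphi(T_j(G))].\]
The function $\varphi$ plays a role similar to a dual solution of the secretary linear program~\cite{BJS14}. For any random time $T$,
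\begin{equation}\label{eq:tail}
\E[\varphi(T)]\ \ge\ \E[\min\{\varphi(T),1\}]=\int_\tau^1\Pro{T\le s}\frac{ds}s.
\end{equation}
For a classical time the integral is at least $\int_\tau^1(1-\tau/s)\,ds/s=\tau$.

\begin{lemma}\label{lem:identity}
Let $z$ arrive at $u$, let $W$ be the event that he gets $j$ in $G+z$, and let $q=\Pro W$. Put $T=T_j(G)$ and $T'=T_j(G+z)$. There is a number $\lambda\ge0$ with
\begin{equation}\label{eq:identity}
\Delta_j(G+z)=\frac{\Delta_j(G)}{1-\rho}+\tau-q-\lambda
\end{equation}
such that $\Pro{W\,\triangle\,\{\tau<u<T\}}\le4\sqrt\lambda$ and $\E|T'-F_u(T)|\le5\sqrt\lambda$.
\end{lemma}
\begin{proof}
If $T<u$, then $T'=T$ and $W$ does not occur. On $W$ we have $T'=u$. Therefore
\[\Lambda=\ind_{u<T}\cdot\big(\varphi(T')-\ind_W+(1-\varphi(u))^+\big)\]
is nonnegative, and
\[\varphi(T')-\ind_W=\ind_{T<u}\,\varphi(T)-\ind_{u<T}\,(1-\varphi(u))^++\Lambda.\]
We have $\int_\rho^T(1-\varphi(u))^+du=\tau-T\varphi(T)$, both for $T\le\tau$ and for $T\ge\tau$. Since $u$ is independent of $T$, the first two terms on the right have conditional expectation
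\[\frac{(1-T)\varphi(T)-\tau+T\varphi(T)}{1-\rho}=\frac{\varphi(T)-\tau}{1-\rho}.\]
This proves \eqref{eq:identity} with $\lambda=\E[\Lambda]$.

On $W\,\triangle\,\{\tau<u<T\}$ there are two cases. Either $W$ occurs with $u<\tau$, and then $\Lambda=\tau/u-1$. Or $W$ fails with $\tau<u<T$, and then $\Lambda\ge1+\ln u$. In both cases $\Lambda\ge|u-\tau|$. The event thus has probability at most $3\theta+\lambda/\theta$ for every $\theta>0$, and hence at most $4\sqrt\lambda$.

Outside this event, $T'=F_u(T)$ unless $u<\min\{\tau,T\}$. In that case $|T'-F_u(T)|=1-T'\le\varphi(T')=\Lambda$. So $\E|T'-F_u(T)|\le\min\{1,4\sqrt\lambda+\lambda\}\le5\sqrt\lambda$.
\end{proof}

The next lemma says that no item can be sold at a noticeably higher cost than under the classical rule.

\begin{lemma}\label{lem:budget}
For every instance $G$ and item $j$, we have $\Delta_j(G)\ge-\rho$.
\end{lemma}
\begin{proof}
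Add $D=\lceil\rho^{-2}\rceil$ bidders one by one, each interested only in $j$. The number of bidders stays below $2/\rho^2$. By \eqref{eq:dominant}, we can choose each value so large that $q\ge\tau-\rho^2/2$ for this addition. Then \eqref{eq:identity} gives $\Delta_j(G')\ge(1-\rho)\big(\Delta_j(G'+z)-\rho^2/2\big)$ at every addition. Since $\Delta_j\ge-1/\rho$ on all instances,
\[\Delta_j(G)\ge-\frac{(1-\rho)^D}\rho-\frac\rho2\ge-\frac{e^{-1/\rho}}\rho-\frac\rho2\ge-\rho.\qedhere\]
\end{proof}

\subsection{Forcing the Classical Rule}
Once an item is sold classically, a new bidder can get it with probability $\tau$ only in the classical way.

\begin{lemma}\label{lem:next}
In the setting of Lemma~\ref{lem:identity}, let $j$ follow a classical time $\sigma$ in $G$ up to $\eta\ge\rho$. Then $q\le\tau+4\eta$. If also $q\ge\tau-\eta$, then $\Pro{W\,\triangle\,\{\tau<u<\sigma\}}\le15\sqrt\eta$, and $j$ follows $F_u(\sigma)$ in $G+z$ up to $15\sqrt\eta$.
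\end{lemma}
\begin{proof}
We may assume $\eta\le1$. The function $\min\{\varphi,1\}$ is $e$-Lipschitz, so \eqref{eq:tail} gives $\Delta_j(G)\le e\eta$. By \eqref{eq:identity} and Lemma~\ref{lem:budget},
\[\lambda+q-\tau\le\frac{e\eta}{1-\rho}+\rho\le4\eta.\]
This proves the first claim, and $q\ge\tau-\eta$ implies $\lambda\le5\eta$. Now replace $T$ by $\sigma$ in the two estimates of Lemma~\ref{lem:identity}. The first grows by at most $\eta/(1-\rho)$, and the second by at most $3\eta$ because of \eqref{eq:lip}. Finally, $5\sqrt{5\eta}+3\eta\le15\sqrt\eta$.
\end{proof}

A long sequence of such bidders forces classical behavior from any starting point.

\begin{lemma}\label{lem:chain}
For every $\eta>0$ there is an integer $K=K(\eta)$ such that the following holds if $\rho\le1/(4K)$. For $l=1,\dots,K$, let $G_l=G_{l-1}+z_l$, let $z_l$ arrive at $u_l$, and let $q_l$ be the probability that he gets $j$ in $G_l$. Let $\sigma_0$ be classical for $G_0$ and put $\sigma_l=F_{u_l}(\sigma_{l-1})$. Then $\sum_lq_l\le K\tau+1$. If $\sum_lq_l\ge K\tau-2$, then
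\[\frac1K\sum_{d=0}^{K-1}\E|T_j(G_d)-\sigma_d|\le\eta.\]
\end{lemma}
\begin{proof}
Let $\lambda_l$ be the number from Lemma~\ref{lem:identity} for $z_l$. Summing \eqref{eq:identity} and using $-\rho\le\Delta_j\le\tau$ gives
\[\sum_{l=1}^K(\lambda_l+q_l-\tau)\le\tau+\rho+K\rho\le1.\]
This proves the first claim. Under the second hypothesis, $\sum_l\lambda_l\le3$ and so $\sum_l\sqrt{\lambda_l}\le\sqrt{3K}$.

Fix $\theta\in(0,\tau)$ and an integer $L$, and assume $K\ge1/\theta$, so that $\rho\le\theta/2$. For $d\ge L$, put $\Phi=F_{u_d}\circ\dots\circ F_{u_{d-L+1}}$ and $T=T_j(G_{d-L})$. Applying Lemma~\ref{lem:identity} and \eqref{eq:lip} $L$ times yields
\[\E|T_j(G_d)-\Phi(T)|\le5\cdot3^L\sum_{l=d-L+1}^d\sqrt{\lambda_l}.\]
Suppose that $T>\theta$ and that the smallest of $u_{d-L+1},\dots,u_d$ is below $\theta$. The map belonging to this smallest time then returns $1$, whether $\Phi$ is started at $T$ or at $\sigma_{d-L}$. Hence $\Phi(T)=\Phi(\sigma_{d-L})=\sigma_d$. By Lemma~\ref{lem:budget} and Markov's inequality, $\Pro{T\le\theta}\le(\tau+\rho)/\varphi(\theta)\le2\theta$. None of the $L$ times is below $\theta$ with probability at most $(1-\theta/2)^L$. The average in the lemma is therefore at most
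\[\frac LK+5L\,3^L\sqrt{3/K}+2\theta+(1-\theta/2)^L.\]
Choose $\theta$, then $L$, then $K$ so that each term is at most $\eta/4$.
\end{proof}

\subsection{The Hard Instance}
Put $\eta=2\cdot10^{-8}$ and $K=K(\eta/2)$. Let $h\le\min\{1/K,\eta/2\}$ be a sufficiently small positive number, and put
\[h_K=h^{10},\qquad h_{l-1}=h_l^{10}\quad(1\le l\le K).\]
Finally, let $K_0=K(h_0^4/2)$ and $\rho=\min\{h_0^4,\ 1/(4(K_0+K+2))\}$. All instances below have at most $K_0+K+2$ bidders. The symbol $o(1)$ stands for terms bounded by a function of $h$ alone that tends to zero with $h$.

\paragraph{Step 1: Both items are sold together.}
Start from the empty instance, with an auxiliary classical time, and add $K_0$ additive bidders. Each has equal values for $x$ and $y$, and their total value is at most $h_0$. Let the values grow so fast that, by the guarantee, the probabilities $q^x,q^y$ with which the newest bidder gets the two items always satisfy $q^x+q^y\ge2\tau-1/K_0$.

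By Lemma~\ref{lem:chain}, the probabilities for one item sum to at most $K_0\tau+1$. So those for either item sum to at least $K_0\tau-2$. The second part of the lemma, applied to both items, yields a prefix $G_0$ of this sequence and a classical time $\sigma_0$ that both items follow in $G_0$ up to $h_0^4$.

\paragraph{Step 2: Additive bidders who mainly want $y$.}
For $1\le l\le K$, let $b_l$ be additive with value $h\,h_l$ for $x$ and $h_l$ for $y$, arriving at $u_l$. Put $G_l=G_{l-1}+b_l$ and $\sigma_l=F_{u_l}(\sigma_{l-1})$. Then $|G_l|\le2h_l$. We claim that
\begin{equation}\label{eq:both}
\text{both items follow $\sigma_l$ in $G_l$ up to $h_l^4$.}
\end{equation}
Assume this for $l-1$, and let $q^x,q^y$ be the probabilities that $b_l$ gets the items in $G_l$. By Lemma~\ref{lem:next}, both are at most $\tau+4h_l^{40}$. The guarantee on $G_l$, divided by $h_l$, gives
\[h\,q^x+q^y+2h_l^9\ge(1+h)(\tau-\rho^2/4).\]
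As $\rho\le h_l^{40}$, both probabilities are at least $\tau-3h_l^9/h$. Lemma~\ref{lem:next} now proves \eqref{eq:both}, since $15\sqrt{3h_l^9/h}\le h_l^4$.

\paragraph{Step 3: One unit-demand bidder does not disturb $y$.}
Let $a$ be unit-demand with value $2$ for $x$ and $1$ for $y$. Let $a'$ be unit-demand with values $2h$ and $h$. Fix $v\in\{a,a'\}$ and $1\le l\le K$, and let $v$ arrive at $u$ in $G_l+v$.

For an item $j$, compare $v$ with a bidder $z$ who wants only $j$ and has a huge value $Z$. By \eqref{eq:dominant}, \eqref{eq:both} and Lemma~\ref{lem:next}, the probability that $z$ gets $j$ outside the event $\{\tau<u<\sigma_l\}$ is at most $15h_l^2$. By \eqref{eq:ic} with the roles of $v$ and $z$ exchanged, the same probability for $v$ is at most $15h_l^2+2/Z$. Letting $Z\to\infty$ and using \eqref{eq:window}, we see that $v$ gets a nonempty bundle with probability at most $\tau+30h_l^2$.

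The optimum of $G_l+v$ is at least $|v|+h_l$. If $q_l$ is the probability that $b_l$ gets $y$ in this instance, the guarantee gives
\[|v|(\tau+30h_l^2)+h_lq_l+h\,h_l+2h_l^{10}\ \ge\ (\tau-\rho^2/4)(|v|+h_l).\]
Hence $q_l\ge\tau-2h$, and $\sum_lq_l\ge K\tau-2$.

Apply Lemma~\ref{lem:chain} to item $y$ along the two sequences $(G_l+a)_l$ and $(G_l+a')_l$. We obtain a common index $d<K$ such that, with $G=G_d$, $\sigma=\sigma_d$ and $b=b_{d+1}$,
\begin{equation}\label{eq:y}
\text{$y$ follows $\sigma$ up to $\eta$ both in $G+a$ and in $G+a'$.}
\end{equation}
Since $q_{d+1}\ge\tau-\eta$, Lemma~\ref{lem:next} also shows that in both $G+a+b$ and $G+a'+b$,
\begin{equation}\label{eq:offer}
\Pro{b\text{ arrives in }(\tau,\sigma)\text{ and does not get }y}\le15\sqrt\eta.
\end{equation}

\paragraph{Step 4: With two unit-demand bidders, $x$ is sold classically.}
The hard instance is $H=G+a'+a$. From now on, $a$ arrives at $u$ and $a'$ at $u'$. Put $\sigma'=F_{u'}(\sigma)$ and $\sigma''=F_u(\sigma')$.

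First consider $G+a'$ and the event $E=\{\tau<u'<\sigma\}$. Compare $a'$ with a bidder who wants only $x$, at value $h^5$. Since $|G|\le2h^{10}$, it follows from \eqref{eq:dominant}, \eqref{eq:both} and Lemma~\ref{lem:next} that this bidder gets $x$ on $E$, except with probability $o(1)$. By \eqref{eq:ic},
\[\E[a'(S_{a'})\ind_E]\ge2h\,(\Pro E-o(1)).\]
The value of $a'$ is $2h$ with $x$ and at most $h$ without it. So he too gets $x$ on $E$, except with probability $o(1)$. By \eqref{eq:window} and Lemma~\ref{lem:next}, $x$ follows $\sigma'$ in $G+a'$ up to $o(1)$.

Now $|G+a'|\le3h$. Repeating the argument for $a$, with a comparison bidder of value $\sqrt h$, gives in $H$
\begin{equation}\label{eq:x}
\Pro{\{a\text{ gets }x\}\,\triangle\,\{\tau<u<\sigma'\}}=o(1),\qquad\E|T_x(H)-\sigma''|=o(1).
\end{equation}

\paragraph{Step 5: The later unit-demand bidder takes $y$.}
Consider the disjoint events
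\[A=\{\tau<u'<u<\sigma\},\qquad A'=\{\max\{\tau,u\}<u'<\sigma\}.\]
On $A$ we have $\sigma'=u'<u$, so $\Pro{A,\ a\text{ gets }x}=o(1)$ by \eqref{eq:x}. On $A'$ we have $\sigma''\in\{u,1\}$. If $a'$ gets $x$ there, then $|T_x(H)-\sigma''|\ge\min\{u'-u,1-u'\}$. By \eqref{eq:x} this has probability at most $3\theta+o(1)/\theta$ for every $\theta>0$. Thus $\Pro{A',\ a'\text{ gets }x}=o(1)$ as well.

Apply \eqref{eq:ic} to $a$ and $b$, added to $G+a'$, on the event $A$. With \eqref{eq:offer} and $|b|\le2h^{10}$ we get
\[\Pro{A,\ a\text{ gets }y}+2\,\Pro{A,\ a\text{ gets }x}\ \ge\ \Pro A-15\sqrt\eta-2h^{10}.\]
The same argument applies to $a'$ and $b$, added to $G+a$, on the event $A'$. After division by $h$, the last term there is $2h^9$. Consequently, in $H$,
\begin{equation}\label{eq:take}
\Pro{A,\ a\text{ does not get }y}+\Pro{A',\ a'\text{ does not get }y}\le30\sqrt\eta+o(1).
\end{equation}

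\paragraph{Step 6: Item $y$ is sold too early.}
For $\tau<s<1$, let
\[E_s=\big\{\sigma\le s,\ \sigma<\max\{u,u'\}\big\}\ \cup\ \big(A\cap\{u\le s\}\big)\ \cup\ \big(A'\cap\{u'\le s\}\big).\]
We first show that
\begin{equation}\label{eq:error}
\int_\tau^1\Pro{E_s,\ T_y(H)>s}\frac{ds}s\ \le\ 8\eta+30\sqrt\eta+o(1).
\end{equation}
Since $\int_\tau^1ds/s=1$, the last two parts of $E_s$ are covered by \eqref{eq:take}. On the first part, suppose $u<u'$ and put $T=T_y(G+a)$. The runs on $H$ and $G+a$ agree before $u'$. So $T_y(H)>s$ requires $\sigma\le s<T$ or $\sigma<u'<T$. By \eqref{eq:y}, these two possibilities contribute at most $e\eta$ and $\eta/(1-\rho)$, together at most $4\eta$. The case $u'<u$ is symmetric, which proves \eqref{eq:error}.

The complement of $E_s$ is the disjoint union of
\[\{\sigma>s,\ \max\{u,u'\}>s\},\qquad\{\max\{u,u'\}<\tau\},\qquad\{u'<\tau<u<\min\{s,\sigma\}\}.\]
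As $\sigma,u,u'$ are independent, these events have probabilities $\frac\tau s(1-s^2)$, $\tau^2$ and $\tau^2\ln(s/\tau)$, each up to $O(\rho)$ uniformly in $s$. Therefore
\begin{align*}
\int_\tau^1\Pro{E_s}\frac{ds}s&=\int_\tau^1\left(1-\frac\tau s+\tau\Big(s-\tau-\tau\ln\frac s\tau\Big)\right)\frac{ds}s+o(1)\\
&=\tau+\tau\left(1-\tfrac52\tau\right)+o(1).
\end{align*}
We have $\tau(1-\frac52\tau)>0.029$ and $8\eta+30\sqrt\eta<0.005$. By \eqref{eq:tail} and \eqref{eq:error},
\[\Delta_y(H)\le-0.024+o(1).\]
For small $h$ this contradicts Lemma~\ref{lem:budget}. The choice of $h$, and hence of $\rho$, does not depend on the mechanism or on $n$. This proves Theorem~\ref{thm:lower}.\qed

\section{Discussion and Outlook}
The proof of Lemma~\ref{lem:indep} uses unit demand in one place: the bidders matched to different items are distinct, so the slot numbers determine the whole transition of the stock. Reiffenh\"auser~\cite{Rei19} observed that her independency property fails once two items can leave together, and hoped that a weaker property would suffice. Theorem~\ref{thm:lower} shows that no substitute can preserve the ratio $e$.

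\paragraph{Numerical Values}
For $B\ge2$ we do not determine the best guarantee among mechanisms that exploit the numerical values. By~\cite{CCJ15}, such information already helps algorithms for one item and $B=2$. Cutoffs that depend on the values would invalidate our proof of Lemma~\ref{lem:indep}, so transferring this advantage to truthful matching needs a further idea.

\paragraph{Combinatorial Auctions}
The constant $\delta$ in our proof is extremely small, and we have not tried to optimize it. The best truthful guarantee for two items is left open. We also leave open whether gross-substitutes bidders admit a truthful guarantee that tends to $1$ as $B$ grows, uniformly in the number of items.

\section{Conclusion}
For unit-demand bidders, a truthful mechanism matches the optimal rank-based secretary guarantee of every item at once, whatever the multiplicities. With $B$ copies per item it collects at least a $1-2/\sqrt B$ fraction of the optimum, independently of the number of items. The restriction to unit demand is essential for the ratio $e$. Two items and a mix of additive and unit-demand bidders already separate truthful mechanisms from online algorithms.

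\begin{thebibliography}{99}
\small
\bibitem{BDLSV26} K.~B\'erczi, S.~Dughmi, V.~Livanos, J.~A.~Soto, and V.~Verdugo. The strong secretary conjecture is true for linear matroids. arXiv:2609.20797, 2026.
\bibitem{BCLMNS06} S.~Bikhchandani, S.~Chatterji, R.~Lavi, A.~Mu'alem, N.~Nisan, and A.~Sen. Weak monotonicity characterizes deterministic dominant-strategy implementation. \emph{Econometrica}, 74(4):1109--1132, 2006.
\bibitem{BJS14} N.~Buchbinder, K.~Jain, and M.~Singh. Secretary problems via linear programming. \emph{Mathematics of Operations Research}, 39(1):190--206, 2014.
\bibitem{CCJ15} T-H.~H.~Chan, F.~Chen, and S.~H.-C.~Jiang. Revealing optimal thresholds for generalized secretary problem via continuous LP: Impacts on online $K$-item auction and bipartite $K$-matching with random arrival order. In \emph{SODA}, 2015.
\bibitem{Dyn63} E.~B.~Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Mathematics Doklady}, 4:627--629, 1963.
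\bibitem{FMMR25} M.~Feldman, S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser. Online combinatorial allocation with interdependent values. arXiv:2507.23500, 2025.
\bibitem{Hua26} Z.~Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.
\bibitem{KRTV13} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.
\bibitem{KRTV14} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. In \emph{STOC}, 2014. arXiv:1311.2578.
\bibitem{Kle05} R.~Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In \emph{SODA}, 2005.
\bibitem{KP09} N.~Korula and M.~P\'al. Algorithms for secretary problems on graphs and hypergraphs. In \emph{ICALP}, 2009.
\bibitem{KV12} P.~Krysta and B.~V\"ocking. Online mechanism design (randomized rounding on the fly). In \emph{ICALP}, 2012.
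\bibitem{Rei19} R.~Reiffenh\"auser. An optimal truthful mechanism for the online weighted bipartite matching problem. In \emph{SODA}, 2019. arXiv:2103.03193.
\bibitem{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.
\bibitem{Sin26} S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.
\end{thebibliography}

\end{document}
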